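\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\el}{\langle}
\newcommand{\er}{\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\crit}{\mathrm{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\es}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Critical magnetization of the quantum Ising model]
{A short proof that the critical magnetization\\
of the quantum Ising model vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bj\"ornberg's theorem that the
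transverse-field Ising model has no residual magnetization at its
critical point, for $d\geq2$ in the ground state and for $d\geq3$ at
positive temperature.  The proof combines the backbone expansion on a
finite graph with classical correlation inequalities and the infrared
bound.  It needs no switching lemma and no percolation theory, and it
bounds the critical magnetization by a power of the longitudinal
field.
\end{abstract}

\maketitle

\section{Introduction}\label{intro_sec}

The transverse-field Ising model is a quantum version of the Ising
ferromagnet.  As the coupling grows it passes from a phase without
residual magnetization to a magnetized phase, and a basic question is
which of the two occurs at the critical point.  For the classical model
the critical magnetization is zero.  This follows from the exact
solution when $d=2$~\cite{yang}, and is due to Aizenman and
Fern\'andez~\cite{af} when $d\geq4$ and to Aizenman, Duminil-Copin and
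Sidoravicius~\cite{adcs} when $d=3$.  Bj\"ornberg~\cite{bjo_van}
extended the method of~\cite{adcs} to the quantum model.  Our purpose
is to prove his theorem by a different and more elementary argument.
We start with the definitions.

For a finite graph $\Lambda$ the Hamiltonian is the operator
\[
H_\Lambda=-\lambda\sum_{xy}\sigma^{(3)}_x\sigma^{(3)}_y
-\delta\sum_{x}\sigma^{(1)}_x-\gamma\sum_{x}\sigma^{(3)}_x
\]
on $\bigotimes_{x\in\Lambda}\CC^2$.  The sums run over the edges and
the vertices of $\Lambda$, and $\sigma^{(i)}_x$ acts on the factor $x$
as the Pauli matrix
\[
\sigma^{(1)}=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\quad\text{or}\quad
\sigma^{(3)}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We take $\lambda,\gamma\geq0$ and keep $\delta>0$ fixed.  The state at
inverse temperature $\beta\in(0,\infty)$ is
\[
\el Q\er_{\Lambda,\beta}
=\tr(Qe^{-\beta H_\Lambda})/\tr(e^{-\beta H_\Lambda}),
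\]
and its limit as $\beta\to\infty$ is the \emph{ground state}
$\el\cdot\er_{\Lambda,\infty}$.  Let
$\Lambda_n=\{-n,\dotsc,n\}^d$, with nearest-neighbour edges.  For
$0<\beta\leq\infty$ the \emph{magnetization} and the \emph{residual
magnetization} are
\[
M_\beta(\lambda,\gamma)
=\lim_{n\to\infty}\el\sigma^{(3)}_0\er_{\Lambda_n,\beta},
\qquad
M^+_\beta(\lambda)=\lim_{\gamma\downarrow0}M_\beta(\lambda,\gamma).
\]
Both limits are monotone and nonnegative (see
Section~\ref{spin_sec}).  The \emph{critical point} is
\[
\lambda_\crit=\inf\{\lambda\geq0:M^+_\beta(\lambda)>0\}.
\]
It is standard that $0<\lambda_\crit<\infty$ when $d\geq2$,
see~\cite{bjo_van,bjogr}.

\begin{theorem}\label{main_thm}
Let $\delta>0$, and suppose either that $\beta=\infty$ and $d\geq2$, or
that $\beta<\infty$ and $d\geq3$.  Then
\[
M^+_\beta(\lambda_\crit)=0.
\]
Moreover, there are $a=a(d)>0$ and $C=C(d,\delta,\beta)<\infty$ such
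that
\begin{equation}\label{power_eq}
M_\beta(\lambda_\crit,\gamma)\leq C\gamma^a
\qquad\text{for all }\gamma>0.
\end{equation}
\end{theorem}

The first assertion is~\cite[Theorem~1.1]{bjo_van}.  Our proof gives
the second at no extra cost, with the far from optimal exponent
$a=1/(96d+193)$.  For the classical model, bounds of the
form~\eqref{power_eq} are proved in~\cite{af} for $d\geq4$ and in a
recent preprint of Pei~\cite{pei} for $d=3$.  We are not aware of an
earlier one for $\delta>0$.

The proofs in~\cite{adcs,bjo_van}, and Raoufi's
generalization~\cite{raoufi} of the classical result, study percolation
in a pair of random currents.  In the quantum case one constructs an
infinite-volume measure on continuous-time currents, proves that it is
ergodic and tolerates local modifications, runs the Burton--Keane
argument~\cite{bk}, and returns to spins through the switching lemma.
Pei also uses pairs of currents, together with a quantitative form of
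uniqueness of the infinite cluster.  None of these steps is needed
here.  Nor do we need the finiteness of the subcritical
susceptibility~\cite{bjogr}, which is an input to~\cite{bjo_van}.
What we take from the literature are the {\sc gks}, {\sc fkg} and
{\sc ghs} inequalities for finite classical systems and, as
in~\cite{bjo_van}, the infrared bound of~\cite{bjo_irb}.

The argument runs as follows.  Let $D$ be the amount by which the field
$\gamma$ raises the correlation of two neighbouring spins.  The
magnetization is at most $\gamma$ times a sum over walks, called
backbones.  Each backbone carries its zero-field weight, multiplied by
a factor which accounts for the field
(Lemma~\ref{backbone_lem}).  The zero-field weights of the backbones of
length at most $T$ have a sum which is polynomially bounded in $T$
(Lemma~\ref{count_lem}).  The main observation, Lemma~\ref{damp_lem},
is that the extra factor is at most $\exp(-cD^2T^{1/4})$ for a backbone
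of length $T$.  It is proved by weakening the couplings along the
backbone slightly: the first-order effect is given by $D$, and the
infrared bound controls the second-order effect.  So for small $\gamma$
either the magnetization is small or $D$ is small.  In the second case
an inequality of Lebowitz shows that the zero-field correlations stay
above roughly the squared magnetization over a long distance, and by
the infrared bound the magnetization is again small
(Lemma~\ref{leb_lem}).

The backbone expansion is due to Aizenman~\cite{aiz82}.  Its use in a
field, including the fact that the field can only lower the weight of a
backbone, goes back to~\cite{af}; see~\cite{panis} for a recent
application and~\cite{bjogr} for backbones in continuous time.  The
passage from neighbouring to distant spins is
Lebowitz's~\cite{leb77}.  The ingredient which we believe to be new is
Lemma~\ref{damp_lem}.

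We write $\#S$ for the cardinality of a set $S$, and
$\el X;Y\er=\el XY\er-\el X\er\el Y\er$ for a covariance.  The value of
the constant $C$ may change from line to line.

\section{Graphical representations}\label{graphical_sec}

We first approximate the quantum model by a classical Ising model on a
finite graph, and then expand the magnetization of that model in
backbones.

\subsection{Space--time spin representation}\label{spin_sec}

Let $\TT=\TT_N=(\ZZ/2N\ZZ)^d$ with $N\geq2$, let $0<r<\infty$, and let
$\eps>0$ be such that $r/\eps$ is an integer, at least 3.  Put
\[
V=\TT\times(\eps\ZZ/r\ZZ).
\]
The \emph{length} of a set $S\subseteq V$ is $|S|=\eps\,\#S$, so that
$|V|=(2N)^dr$.  Write $o$ for the origin of $V$, and
$\be=((1,0,\dotsc,0),0)$.  The edge set $E$ consists of
\emph{horizontal} edges, from $(x,t)$ to $(y,t)$ for neighbours $x,y$
in $\TT$, and \emph{vertical} edges, from $(x,t)$ to $(x,t+\eps)$.
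Define couplings $J_{uv}$ by
\[
J_{uv}=\eps\lambda\quad\text{(horizontal)},\qquad
\tanh J_{uv}=e^{-2\eps\delta}\quad\text{(vertical)}.
\]
Let $\el\cdot\er_\gamma$ denote expectation for the probability measure
on $\{-1,+1\}^V$ proportional to
\[
\exp\Big(\sum_{uv\in E}J_{uv}\sigma_u\sigma_v
+\eps\gamma\sum_{v\in V}\sigma_v\Big),
\]
and write $\sigma_B=\prod_{v\in B}\sigma_v$.  We will work with the
three quantities
\[
m=\el\sigma_o\er_\gamma,\qquad
G(v)=\el\sigma_o\sigma_v\er_0,\qquad
D=\el\sigma_o\sigma_\be\er_\gamma-\el\sigma_o\sigma_\be\er_0 .
\]

The vertical coupling satisfies $e^{-2J}=\tanh(\eps\delta)$, which is
the ratio of the off-diagonal to the diagonal entries of
$e^{\eps\delta\sigma^{(1)}}$.  The transfer matrix of the model is
therefore a multiple of
$Q_\eps=e^{-\eps H'}\exp(\eps\delta\sum_x\sigma^{(1)}_x)$, where $H'$
is the diagonal part of $H_\TT$.  By the Lie--Trotter formula,
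$Q_\eps^{t/\eps}-e^{-tH_\TT}\to0$ as $\eps\to0$, uniformly in
$t\in[0,r]\cap\eps\ZZ$.  Hence, for fixed $N$ and $r$,
\begin{equation}\label{trotter_eq}
m\to\el\sigma^{(3)}_0\er_{\TT,r}
\quad\text{and}\quad
\max_{v\in V}|G(v)-c(v)|\to0
\qquad\text{as }\eps\to0.
\end{equation}
Here $c$ is the Schwinger function at $\gamma=0$,
\[
c(x,t)=\frac{\tr\big(e^{-(r-t)H_\TT}\sigma^{(3)}_x
e^{-tH_\TT}\sigma^{(3)}_0\big)}{\tr(e^{-rH_\TT})},
\qquad x\in\TT,\ 0\leq t\leq r,
\]
which is continuous in $t$.

The following hold for any classical Ising model on a finite graph with
nonnegative pair couplings and a nonnegative field.
\begin{itemize}
\item {\sc gks}~\cite{gri67,ks}: $\el\sigma_B\er\geq0$ and
$\el\sigma_B;\sigma_{B'}\er\geq0$.  Consequently $\el\sigma_B\er$ is
nondecreasing in each coupling and in the field.
\item {\sc fkg}~\cite{fkg}: $\el X;Y\er\geq0$ if $X$ and $Y$ are
nondecreasing functions of the spins.
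\item {\sc ghs}~\cite{ghs}: $\el\sigma_u;\sigma_v\er$ is nonincreasing
in the field.
\end{itemize}
In particular $0\leq D\leq1$, and $m>0$ if $\gamma>0$.  The
approximation above applies to any finite graph $\Lambda$ in place of
$\TT$.  So {\sc gks} also shows that
$\el\sigma^{(3)}_x\er_{\Lambda,\beta}$ is nonnegative and nondecreasing
in $\gamma$ and in $\Lambda$, for all $0<\beta\leq\infty$.

\subsection{Backbone representation}\label{backbone_sec}

At each vertex $v$, order the incident edges so that the edge to
$v+\be$ comes first.  A step from $v$ along an edge is said to
\emph{cancel} that edge and all edges which precede it in the order at
$v$.  A \emph{backbone} is a walk $\omega=(v_0,\dotsc,v_n)$, with
$v_0=o$ and $n\geq0$, such that
\begin{itemize}
\item no step uses an edge cancelled by an earlier step, and
\item the endpoint $y(\omega)=v_n$ does not belong to
$S(\omega)=\{v_0,\dotsc,v_{n-1}\}$.
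\end{itemize}
In particular no edge is used twice.  We call $|\omega|=|S(\omega)|$
the length of $\omega$, and write $\bar\omega$ for the set of edges
cancelled by its steps.  By our choice of order,
\begin{equation}\label{first_eq}
\bar\omega\text{ contains the edge from $v$ to $v+\be$ for every }
v\in S(\omega).
\end{equation}
Let $\el\cdot\er^\omega_0$ be the zero-field model with the couplings
on $\bar\omega$ set to zero.  Finally, put $q=\tanh(\eps\gamma)$ and
\[
\Pi=\prod_{v\in V}(1+q\sigma_v)=\sum_{B\subseteq V}q^{\#B}\sigma_B,
\]
so that $\el X\er_\gamma=\el X\Pi\er_0/\el\Pi\er_0$ for every $X$.

\begin{lemma}\label{backbone_lem}
There are weights $0\leq\rho(\omega)\leq(\eps\lambda)^{j(\omega)}$,
where $j(\omega)$ is the number of horizontal steps of the backbone
$\omega$, such that
\begin{equation}\label{two_eq}
\sum_{\omega:\,y(\omega)=v}\rho(\omega)=G(v)\leq1
\qquad\text{for all }v\in V,
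\end{equation}
and
\begin{equation}\label{mag_eq}
m\leq\gamma\,\eps\sum_\omega\rho(\omega)\,
\frac{\el\Pi\er^\omega_0}{\el\Pi\er_0}.
\end{equation}
\end{lemma}

\begin{proof}
For $\eta\subseteq E$ let $w(\eta)=\prod_{uv\in\eta}\tanh J_{uv}$, and
let $\partial\eta$ be the set of vertices of odd degree in $\eta$.  For
$F\subseteq E$ let $Z_F(B)$ be the sum of $w(\eta)$ over
$\eta\subseteq F$ with $\partial\eta=B$.  Expanding
$\prod_{uv\in F}(1+\sigma_u\sigma_v\tanh J_{uv})$ shows that
$Z_F(B)/Z_F(\es)$ is the mean of $\sigma_B$ in the zero-field model
with edge set $F$.  Writing $E(\omega)$ for the set of edges used by
$\omega$, define
\[
\rho(\omega)=w(E(\omega))\,
\frac{Z_{E\sm\bar\omega}(\es)}{Z_E(\es)}
\leq w(E(\omega))\leq(\eps\lambda)^{j(\omega)}.
\]

Fix $B\subseteq V$ and suppose $\partial\eta=\{o\}\sd B$.  Walk from
$o$, always along the first unused edge of $\eta$ at the current
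vertex, and stop on reaching $B$ (at once if $o\in B$).  The walk
cannot get stuck at a vertex $v\notin B$, because the unused part of
$\eta$ then has boundary $\{v\}\sd B$, which contains $v$.  At every
stage the cancelled edges which lie in $\eta$ are exactly the used
ones.  So the result is a backbone $\omega$ satisfying
\begin{equation}\label{hit_eq}
S(\omega)\cap B=\es,\qquad y(\omega)\in B,
\end{equation}
and $\eta\cap\bar\omega=E(\omega)$.  Conversely, suppose a backbone
$\omega$ satisfies~\eqref{hit_eq} and $\eta\cap\bar\omega=E(\omega)$.
An edge of $\eta$ which precedes the edge of some step, in the order at
the starting vertex of that step, lies in $E(\omega)$.  It cannot be
used later, so it has been used already.  Thus the procedure returns
$\omega$.  For a given $\omega$, the set $\eta\sm\bar\omega$ ranges
over all subsets of $E\sm\bar\omega$ with boundary
$B\sm\{y(\omega)\}$.  Therefore
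\[
\el\sigma_o\sigma_B\er_0
=\sum_{\omega\text{ satisfying }\eqref{hit_eq}}
\rho(\omega)\,\el\sigma_{B\sm\{y(\omega)\}}\er^\omega_0 .
\]
The case $B=\{v\}$ is~\eqref{two_eq}.  Multiplying by $q^{\#B}$ and
summing over $B$ gives
$\el\sigma_o\Pi\er_0\leq q\sum_\omega\rho(\omega)\el\Pi\er^\omega_0$,
since every term in the expansion of $\el\Pi\er^\omega_0$ is
nonnegative.  As $q\leq\eps\gamma$, this proves~\eqref{mag_eq}.
\end{proof}

\begin{lemma}\label{count_lem}
Let $b>0$, and suppose that $36d\lambda\leq b$ and $\eps\leq1/b$.
There is $C=C(d,b)$ such that
\[
\eps\sum_{\omega:\,|\omega|\leq T}\rho(\omega)\leq CT^{d+1}
\qquad\text{for all }T\geq1.
\]
\end{lemma}

\begin{proof}
Let $\omega$ have length at most $T$, with $i$ vertical and $j$
horizontal steps.  At most two vertical steps start from each vertex of
$S(\omega)$, so $\eps i\leq2T$.  The backbones with $j\leq2bT$ thus end
in a set of length at most $(4bT+1)^d(4T+\eps)$, and by~\eqref{two_eq}
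this number bounds their contribution.

For the other backbones $e^{j-b\eps i}\geq1$, and so
$\rho(\omega)\leq(e\eps\lambda)^je^{-b\eps i}$.  A backbone never
reverses a step, so it is determined by the directions of its $j$
horizontal steps and the signed numbers of steps in the $j+1$ vertical
runs (possibly empty) before, between and after them.  Since
$\eps\sum_{n\in\ZZ}e^{-b\eps|n|}\leq\eps+2/b\leq3/b$, these backbones
contribute at most
\[
\sum_{j\geq0}(2de\lambda)^j(3/b)^{j+1}
\leq\frac3b\sum_{j\geq0}(e/6)^j\leq\frac6b.\qedhere
\]
\end{proof}

\section{A finite-volume bound}\label{finite_sec}

In this section we show that decay of the zero-field correlations $G$
forces $m$ to be small.  The estimate is uniform in $N$, $r$ and
$\eps$.

\begin{proposition}\label{finite_prop}
Let $A\geq1$, and suppose that
\[
1/A\leq\lambda\leq A,\qquad r\geq1/A,\qquad
\eps\leq1/(36dA),\qquad 1/N\leq\gamma\leq1.
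\]
Suppose also that
\begin{equation}\label{decay_eq}
\eps\sum_{v\in U}G(v)\leq A|U|^{3/4}+\gamma|U|
\qquad\text{for all }U\subseteq V.
\end{equation}
Then $m\leq C\gamma^a$, where $a=1/(96d+193)$ and $C=C(d,\delta,A)$.
\end{proposition}

The hypotheses of the proposition are in force for the rest of the
section, and constants depend only on $d$, $\delta$ and $A$.

\subsection{The effect of the field on a long backbone}

\begin{lemma}\label{damp_lem}
If $\omega$ is a backbone of length $T\geq1$, then
\[
\frac{\el\Pi\er^\omega_0}{\el\Pi\er_0}
\leq\exp\Big(-\frac{D^2T^{1/4}}{16A}\Big).
\]
\end{lemma}

\begin{proof}
Write $S=S(\omega)$ and
\[
X=\eps\sum_{v\in S}\sigma_v\sigma_{v+\be},\qquad
Y=\eps\sum_{v\in S}(\sigma_v+\sigma_{v+\be}).
\]
For $0\leq s\leq\lambda$, let $\el\cdot\er^s_\gamma$ be the model in
which the edges from $v$ to $v+\be$, for $v\in S$, have coupling
$\eps(\lambda-s)$.  In other words, we multiply the weight of each
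configuration by $e^{-sX}$.  By~\eqref{first_eq} and {\sc gks},
\[
\log\frac{\el\Pi\er^\omega_0}{\el\Pi\er_0}
\leq\log\frac{\el\Pi\er^s_0}{\el\Pi\er_0}
=\log\el e^{-sX}\er_\gamma-\log\el e^{-sX}\er_0=:f(s).
\]
We have $f(0)=0$, and $f'(0)=-DT$ by translation invariance.  Also
\[
f''(s)=\el X;X\er^s_\gamma-\el X;X\er^s_0
\leq\el X;X\er^s_\gamma\leq\el Y;Y\er^s_\gamma .
\]
The last step is {\sc fkg} for the nondecreasing functions $Y+X$ and
$Y-X$, a device from~\cite{leb72}.

The covariances $\el\sigma_u;\sigma_v\er^s_\gamma$ are nonnegative, and
{\sc ghs} bounds them in two ways.  Firstly, using also {\sc gks},
\[
\el\sigma_u;\sigma_v\er^s_\gamma
\leq\el\sigma_u\sigma_v\er^s_0\leq G(v-u).
\]
Secondly,
\[
\gamma\,\eps\sum_{v\in V}\el\sigma_u;\sigma_v\er^s_\gamma
\leq\int_0^\gamma\eps\sum_{v\in V}\el\sigma_u;\sigma_v\er^s_h\,dh
=\el\sigma_u\er^s_\gamma\leq1.
\]
Together with~\eqref{decay_eq} these give, for any $u\in V$ and any set
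$U$ of length $T$,
\[
\eps\sum_{v\in U}\el\sigma_u;\sigma_v\er^s_\gamma
\leq AT^{3/4}+\min\{\gamma T,1/\gamma\}
\leq AT^{3/4}+T^{1/2}\leq2AT^{3/4}.
\]
Taking $U=S$ and $U=S+\be$, and summing over $u$ in each of these two
sets, we get $f''(s)\leq8AT^{7/4}$.  Hence
\[
f(s)\leq-sDT+4As^2T^{7/4}\qquad\text{for }0\leq s\leq\lambda.
\]
Now choose $s=DT^{-3/4}/(8A)$, which is at most $1/A\leq\lambda$.
\end{proof}

\subsection{From neighbouring to distant spins}

\begin{lemma}\label{leb_lem}
For every integer $1\leq n\leq2N$,
\[
m^2\leq\frac{nD}{m^2}+C(n^{-1/4}+\gamma).
\]
\end{lemma}

\begin{proof}
Write $G_i=G(i\be)$ and $g_i=\el\sigma_o\sigma_{i\be}\er_\gamma$.  By
{\sc gks}, $g_i\geq m^2$.  We first recall the proof of Lebowitz's
inequality~\cite{leb77}.  Let $\sigma$ and $\sigma'$ be independent
samples from $\el\cdot\er_\gamma$ and $\el\cdot\er_0$, with joint
expectation $\EE$, and set $\tau_v=\sigma_v\sigma'_v$.  Given $\tau$,
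the configuration $\sigma$ is an Ising model with couplings
$J_{uv}(1+\tau_u\tau_v)\geq0$ and field $\eps\gamma$.  So {\sc gks}
gives, with $u=i\be$ and $v=(i+1)\be$,
\[
0\leq\EE\big[\sigma_u\sigma_v(1-\tau_u\tau_v)(1-\tau_o\tau_u)\big]
=D-G_ig_{i+1}+G_{i+1}g_i .
\]
Dividing by $g_ig_{i+1}$ we find
$G_{i+1}/g_{i+1}\geq G_i/g_i-D/m^4$.  Since $G_0/g_0=1$,
\[
G_i\geq m^2\,G_i/g_i\geq m^2-nD/m^2\qquad\text{for }0\leq i<n.
\]

Let $U$ be the set of vertices $i\be+(0,t)$ with $0\leq i<n$ and
$0\leq t<1/A$, so that $|U|\geq n/A$.  For such $t$, comparison with a
single vertical path shows by {\sc gks} that
$G(0,t)\geq e^{-2\delta t}\geq e^{-2\delta}$.  By {\sc gks} again,
$G(i\be+(0,t))\geq e^{-2\delta}G_i$.  Averaging over $U$ and
using~\eqref{decay_eq},
\[
e^{-2\delta}(m^2-nD/m^2)\leq A(n/A)^{-1/4}+\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite_prop}]
In~\eqref{mag_eq}, group the backbones according to the integer part
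$k$ of their length.  Apply Lemma~\ref{count_lem} with $b=36dA$, and
Lemma~\ref{damp_lem} when $k\geq1$.  When $k=0$ the ratio
in~\eqref{mag_eq} is at most 1 by {\sc gks}.  This gives
\[
m\leq C\gamma\sum_{k\geq0}(k+1)^{d+1}
\exp\Big(-\frac{D^2k^{1/4}}{16A}\Big).
\]
For $0<D\leq1$, comparison with an integral bounds the sum by
$CD^{-p}$, where $p=8(d+2)$.  Hence, also when $D=0$,
\begin{equation}\label{mD_eq}
mD^p\leq C\gamma .
\end{equation}
Put $\theta=\gamma^a\leq1$, so that $\gamma=\theta^{12p+1}$.  We may
assume that $m\geq\theta$.  Then $D\leq C\theta^{12}$
by~\eqref{mD_eq}.  Apply Lemma~\ref{leb_lem} with
$n=\lceil\theta^{-8}\rceil$, which is at most $2/\gamma\leq2N$:
\[
m^2\leq C\theta^{-8}\theta^{12}\theta^{-2}+C(\theta^2+\gamma)
\leq C\theta^2.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{proof_sec}

It remains to verify~\eqref{decay_eq} below the critical point and to
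take limits.  From now on $d$ and $\beta$ are as in
Theorem~\ref{main_thm}, and constants depend only on $d$, $\delta$ and
$\beta$.  We take
\[
r=\beta\ \text{ if }\beta<\infty,\qquad
r=2N\ \text{ if }\beta=\infty.
\]
Tori are compared with boxes through the integrated magnetizations
\[
P_N(\lambda,\gamma)=\int_0^\gamma\el\sigma^{(3)}_0\er_{\TT_N,r}\,dh,
\qquad
P(\lambda,\gamma)=\int_0^\gamma M_\beta(\lambda,h)\,dh,
\]
where the first integrand is evaluated at longitudinal field $h$.  The
following standard fact about the pressure is proved in the Appendix.

\begin{lemma}\label{press_lem}
For all $\lambda,\gamma\geq0$ we have
$P_N(\lambda,\gamma)\to P(\lambda,\gamma)$ as $N\to\infty$.  The limit
is continuous in $\lambda$.
\end{lemma}

\subsection{The infrared bound}

For $k\in\frac\pi N\ZZ^d\cap(-\pi,\pi]^d$ and
$\ell\in\frac{2\pi}r\ZZ$ let
\[
\hat c(k,\ell)=\sum_{x\in\TT}\int_0^r
c(x,t)e^{ik\cdot x+i\ell t}\,dt .
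\]
According to~\cite[Theorem~1.2]{bjo_irb}, for $\lambda,\delta>0$ and
$(k,\ell)\neq(0,0)$,
\begin{equation}\label{irb}
0\leq\hat c(k,\ell)\leq
\frac{48}{2\lambda\sum_{j=1}^d(1-\cos k_j)+\ell^2/(2\delta)}.
\end{equation}
The remaining Fourier coefficient determines the mean value of $c$,
which we denote by $z_N=\hat c(0,0)/|V|\geq0$.

\begin{lemma}\label{irb_lem}
There is a constant $A_0$ such that for every
$\lambda\in[\lambda_\crit/2,\lambda_\crit)$ and every $N\geq2$,
\begin{equation}\label{L4_eq}
\Big(\sum_{x\in\TT}\int_0^r|c(x,t)-z_N|^4\,dt\Big)^{1/4}\leq A_0 .
\end{equation}
For each such $\lambda$ we have $z_N\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By the Hausdorff--Young inequality on $\TT\times(\RR/r\ZZ)$
and~\eqref{irb}, the left side of~\eqref{L4_eq} is at most
$C\Sigma^{3/4}$, where
\[
\Sigma=\frac1{(2N)^dr}\sum_{(k,\ell)\neq(0,0)}(|k|^2+\ell^2)^{-4/3}.
\]
Consider first the terms with $\ell\neq0$ if $\beta<\infty$, or with
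$|\ell|>\pi$ if $\beta=\infty$.  They contribute at most
$r^{-1}\sum|\ell|^{-8/3}\leq C$, the sum being over those $\ell$.  The
other frequencies have the form $\pi n/N$ with $n\in\ZZ^{d'}$ and
$1\leq\|n\|_\infty\leq N$, where $d'=d$ if $\beta<\infty$ and $d'=d+1$
if $\beta=\infty$.  They contribute at most
\[
CN^{-d'}\sum_{j=1}^Nj^{d'-1}(N/j)^{8/3}\leq C,
\]
because $d'\geq3>8/3$.  This proves~\eqref{L4_eq}.

The second claim is the fact, going back to Griffiths~\cite{gri66},
that long-range order implies residual magnetization.  In the model of
Section~\ref{spin_sec} let $W=\eps\sum_v\sigma_v$, and let $\gamma>0$.
By spin-flip symmetry and the convexity of $t\mapsto\cosh\sqrt t$,
\[
\exp\Big(|V|\int_0^\gamma\el\sigma_o\er_h\,dh\Big)
=\el\cosh(\gamma W)\er_0
\geq\tfrac12\exp\big(\gamma\el W^2\er_0^{1/2}\big).
\]
Let $\eps\to0$.  By~\eqref{trotter_eq} we have
$\el W^2\er_0\to|V|^2z_N$, and we obtain
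\[
\gamma\sqrt{z_N}\leq P_N(\lambda,\gamma)+(\log2)/|V|.
\]
Lemma~\ref{press_lem} now gives
$\limsup_N\sqrt{z_N}\leq P(\lambda,\gamma)/\gamma
\leq M_\beta(\lambda,\gamma)$.  As $\gamma\downarrow0$ the right side
tends to $M^+_\beta(\lambda)$, which is zero since
$\lambda<\lambda_\crit$.
\end{proof}

\subsection{Proof of Theorem~\ref{main_thm}}

Let
\[
A=\max\{A_0+1,\ \lambda_\crit,\ 2/\lambda_\crit,\ 1/\beta\},
\]
and fix $\gamma\in(0,1]$ and
$\lambda\in[\lambda_\crit/2,\lambda_\crit)$.  By Lemma~\ref{irb_lem},
all large $N$ satisfy $z_N\leq\gamma$ and $1/N\leq\gamma$.  For such an
$N$ and all small enough $\eps$, it follows from~\eqref{trotter_eq}
and~\eqref{L4_eq} that
\[
\Big(\eps\sum_{v\in V}|G(v)-z_N|^4\Big)^{1/4}\leq A .
\]
H\"older's inequality then gives~\eqref{decay_eq}, so
Proposition~\ref{finite_prop} applies.  Letting $\eps\to0$ we get
$\el\sigma^{(3)}_0\er_{\TT_N,r}\leq C\gamma^a$, with $C$ independent of
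$N$, $\lambda$ and $\gamma$.  By monotonicity in the field,
$P_N(\lambda,\gamma)\leq C\gamma^{1+a}$.

Now let $N\to\infty$ and then $\lambda\uparrow\lambda_\crit$.  By
Lemma~\ref{press_lem} and monotonicity in the field,
\[
\tfrac\gamma2\,M_\beta(\lambda_\crit,\gamma/2)
\leq P(\lambda_\crit,\gamma)\leq C\gamma^{1+a}
\qquad\text{for all }\gamma\in(0,1].
\]
Since $M_\beta\leq1$, this proves~\eqref{power_eq}.  Letting
$\gamma\downarrow0$ gives $M^+_\beta(\lambda_\crit)=0$.\qed

\section{Appendix: convergence of the pressure}

\begin{proof}[Proof of Lemma~\ref{press_lem}]
For a finite graph $\Lambda$ and $0<t\leq\infty$ let
\[
P_{\Lambda,t}=\int_0^\gamma\frac1{\#\Lambda}
\sum_{x\in\Lambda}\el\sigma^{(3)}_x\er_{\Lambda,t}\,dh ,
\]
with the integrand evaluated at field $h$.  Thus $P_N=P_{\TT_N,r}$.
For $t<\infty$, this is the difference between the values at fields
$\gamma$ and $0$ of
\[
\Phi_{\Lambda,t}=\frac1{t\,\#\Lambda}\log\tr(e^{-tH_\Lambda}).
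\]
We use two properties of $\Phi_{\Lambda,t}$.
\begin{itemize}
\item[(a)] Adding to $H_\Lambda$ a self-adjoint operator of norm
$\kappa$ moves each eigenvalue by at most $\kappa$, and so changes
$\Phi_{\Lambda,t}$ by at most $\kappa/\#\Lambda$.
\item[(b)] The trace lies between the largest eigenvalue of
$e^{-tH_\Lambda}$ and $2^{\#\Lambda}$ times that eigenvalue, so
$\Phi_{\Lambda,t}$ is within $(\log2)/t$ of its limit as $t\to\infty$.
\end{itemize}
The box $\Lambda=\{1,\dotsc,2N\}^d$ is obtained from $\TT_N$ by
deleting $d(2N)^{d-1}$ edges.  By (a), and also (b) if $\beta=\infty$,
we have $P_N-P_{\Lambda,\beta}\to0$.  Monotonicity in the graph gives
$0\leq\el\sigma^{(3)}_x\er_{\Lambda,\beta}\leq M_\beta(\lambda,h)$ for
all $x\in\Lambda$, and
$\el\sigma^{(3)}_x\er_{\Lambda,\beta}
\geq\el\sigma^{(3)}_0\er_{\Lambda_n,\beta}$
whenever $x+\Lambda_n\subseteq\Lambda$.  For fixed $n$ the proportion
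of such $x$ tends to 1.  So the integrand in $P_{\Lambda,\beta}$
converges to $M_\beta(\lambda,h)$, and $P_N\to P$ by bounded
convergence.  Finally, (a) shows that
$|P_N(\lambda,\gamma)-P_N(\lambda',\gamma)|\leq2d|\lambda-\lambda'|$,
and this bound passes to the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aiz82}
M.~Aizenman,
\emph{Geometric analysis of $\varphi^4$ fields and Ising models. Parts
I and II}, Comm. Math. Phys. \textbf{86} (1982), 1--48.

\bibitem{adcs}
M.~Aizenman, H.~Duminil-Copin and V.~Sidoravicius,
\emph{Random currents and continuity of Ising model's spontaneous
magnetization}, Comm. Math. Phys. \textbf{334} (2015), 719--742.

\bibitem{af}
M.~Aizenman and R.~Fern\'andez,
\emph{On the critical behavior of the magnetization in
high-dimensional Ising models}, J. Stat. Phys. \textbf{44} (1986),
393--454.

\bibitem{bjo_irb}
J.~E. Bj\"ornberg,
\emph{Infrared bound and mean-field behaviour in the quantum Ising
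model}, Comm. Math. Phys. \textbf{323} (2013), 329--366;
arXiv:1205.3385.

\bibitem{bjo_van}
J.~E. Bj\"ornberg,
\emph{Vanishing critical magnetization in the quantum Ising model},
Comm. Math. Phys. \textbf{337} (2015), 879--907; arXiv:1405.6946.

\bibitem{bjogr}
J.~E. Bj\"ornberg and G.~R. Grimmett,
\emph{The phase transition of the quantum Ising model is sharp},
J. Stat. Phys. \textbf{136} (2009), 231--273.

\bibitem{bk}
R.~M. Burton and M.~Keane,
\emph{Density and uniqueness in percolation},
Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem{fkg}
C.~M. Fortuin, P.~W. Kasteleyn and J.~Ginibre,
\emph{Correlation inequalities on some partially ordered sets},
Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem{gri66}
R.~B. Griffiths,
\emph{Spontaneous magnetization in idealized ferromagnets},
Phys. Rev. \textbf{152} (1966), 240--246.

\bibitem{gri67}
R.~B. Griffiths,
\emph{Correlations in Ising ferromagnets. I, II},
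J. Math. Phys. \textbf{8} (1967), 478--489.

\bibitem{ghs}
R.~B. Griffiths, C.~A. Hurst and S.~Sherman,
\emph{Concavity of magnetization of an Ising ferromagnet in a positive
external field}, J. Math. Phys. \textbf{11} (1970), 790--795.

\bibitem{ks}
D.~G. Kelly and S.~Sherman,
\emph{General Griffiths' inequalities on correlations in Ising
ferromagnets}, J. Math. Phys. \textbf{9} (1968), 466--484.

\bibitem{leb72}
J.~L. Lebowitz,
\emph{Bounds on the correlations and analyticity properties of
ferromagnetic Ising spin systems},
Comm. Math. Phys. \textbf{28} (1972), 313--321.

\bibitem{leb77}
J.~L. Lebowitz,
\emph{Coexistence of phases in Ising ferromagnets},
J. Stat. Phys. \textbf{16} (1977), 463--476.

\bibitem{panis}
R.~Panis,
\emph{Mass scaling of the near-critical Ising model in dimensions
$d\geq4$}, preprint (2026), arXiv:2608.24868.

\bibitem{pei}
Y.~R. Pei,
\emph{Polynomial one-arm decay for the critical Ising model in
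dimension three}, preprint (2026), arXiv:2612.12311.

\bibitem{raoufi}
A.~Raoufi,
\emph{Translation-invariant Gibbs states of the Ising model: general
setting}, Ann. Probab. \textbf{48} (2020), 760--777.

\bibitem{yang}
C.~N. Yang,
\emph{The spontaneous magnetization of a two-dimensional Ising model},
Phys. Rev. \textbf{85} (1952), 808--816.

\end{thebibliography}

\end{document}
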